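\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Independent sets in the $F$-free process\\ and the Ramsey number $R(F,t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $F$-free process adds random edges one at a time, subject to never creating a copy of $F$. Bohman and Keevash bounded the independence number of its outcome for cycles, cliques and some other strictly $2$-balanced graphs, and left the general case open. We prove their bound for every strictly $2$-balanced graph, and its analogue for every strictly $k$-balanced $k$-uniform hypergraph of minimum degree at least two. This raises the general lower bound on the Ramsey number $R(F,t)$ by a power of $\log t$. For graphs, together with two recent theorems, it determines the order of the independence number and of the chromatic number of the final graph.
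\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph (or \emph{$k$-graph}) $F$, the \emph{Ramsey number} $R(F,t)$ is the least $n$ such that every $F$-free $k$-graph on $n$ vertices has an independent set of size $t$. Throughout, $k\ge2$, and $F$ has $v$ vertices and $r$ edges. It is \emph{strictly $k$-balanced} if
\[
\frac{e(K)-1}{v(K)-k}<\frac{r-1}{v-k}
\]
for every proper subgraph $K$ with more than $k$ vertices. We call $F$ \emph{admissible} if, in addition, $r\ge3$ and every vertex lies in at least two edges. The admissible graphs are exactly the strictly $2$-balanced graphs, and every graph with a cycle contains one with the same $2$-density. For these graphs, Spencer \cite{Spe} and Krivelevich \cite{Kri} proved the general lower bound
\begin{equation}\label{eq:old}
R(F,t)=\Omega\left((t/\log t)^{\frac{r-1}{v-2}}\right).
\end{equation}
Special constructions give a larger power of $t$ for cliques on at least four vertices \cite{MV,Bra} and for odd cycles of length at least five \cite{CJMPS}, but no such construction is known for general $F$.

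A natural way to improve \eqref{eq:old} is the \emph{$F$-free process}, introduced by Erd\H{o}s, Suen and Winkler \cite{ESW}. Let $G_0$ be the empty $k$-graph on $[n]$. A $k$-set is \emph{open} at step $i$ if it is not an edge of $G_i$ and can be added without creating a copy of $F$. We obtain $G_{i+1}$ by adding a uniformly random open $k$-set, and we stop when there is none.

The length of the process is now well understood for graphs. Bohman and Keevash \cite{BK} gave a lower bound for all strictly $2$-balanced graphs, and a matching upper bound was proved recently \cite{Deg}. Bennett and Bohman \cite{BB} extended the lower bound to all admissible $k$-graphs.

The independence number, which is what matters for Ramsey numbers, has only been bounded case by case. Bohman \cite{Boh} treated $K_3$ and $K_4$. Bohman and Keevash \cite{BK} isolated a sufficient property, which they called smooth independence. They verified it for cycles, for larger cliques, and under an extra balance condition \cite[Theorem 1.7]{BK}. That condition fails whenever $v\ge4$ and $(r-1)/(v-2)\le2$, so it misses $K_{2,3}$, $K_{3,3}$, the cube and the Petersen graph, for example. For hypergraphs, Bohman, Mubayi and Picollelli \cite{BMP} treated the \emph{triangle} $T_k$. This consists of $k$ edges through a common $(k-1)$-set, together with the edge formed by their $k$ remaining vertices; thus $T_2=K_3$. Bal and Bennett \cite{BalB} treated $K_{2,2}$ in a bipartite host graph.

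We settle the general case.

\begin{theorem}\label{thm:main}
Let $F$ be an admissible $k$-graph. With high probability, the final $k$-graph of the $F$-free process has independence number
\[
O\left(\left(n^{\frac{v-k}{r-1}}(\log n)^{1-\frac1{r-1}}\right)^{\frac1{k-1}}\right).
\]
Consequently
\[
R(F,t)=\Omega\left(\left(\frac{t^{k-1}}{\log t}\right)^{\frac{r-1}{v-k}}(\log t)^{\frac1{v-k}}\right).
\]
\end{theorem}

For instance, $R(K_{3,3},t)=\Omega(t^2/(\log t)^{7/4})$, whereas \eqref{eq:old} gives $\Omega(t^2/(\log t)^2)$. For graphs, the bound on the process is best possible.

\begin{theorem}\label{thm:graphs}
Let $F$ be a strictly $2$-balanced graph. With high probability, the final graph of the $F$-free process has independence number and chromatic number of order
\[
n^{\frac{v-2}{r-1}}(\log n)^{1-\frac1{r-1}}
\qquad\text{and}\qquad
n^{1-\frac{v-2}{r-1}}(\log n)^{\frac1{r-1}-1},
\]
respectively.
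\end{theorem}

The new part of Theorem \ref{thm:graphs} is the upper bound on the independence number, and hence the lower bound on the chromatic number. The reverse inequalities come from \cite{Deg} and \cite{OAI}.

Unless $F$ is a triangle, we prove more. Put
\[
N=\binom nk,\qquad p=n^{-\frac{v-k}{r-1}},\qquad a=p^{-\frac1{k-1}}.
\]
A \emph{hole of size $\alpha$} consists of $k$ disjoint sets of $\alpha$ vertices such that no edge meets all of them.

\begin{theorem}\label{thm:sharp}
Let $F\ne T_k$ be an admissible $k$-graph, let $\zeta>0$ be sufficiently small, and let $m=\lfloor\zeta pN(\log n)^{1/(r-1)}\rfloor$. For every fixed $\eta>0$, with high probability the process lasts at least $m$ steps and $G_m$ has
\begin{enumerate}
\item[(a)] no independent set of size $\left\lceil(1+\eta)\left(k!\,\frac Nm\log\frac na\right)^{1/(k-1)}\right\rceil$, and
\item[(b)] no hole of size $\left\lceil(1+\eta)\left(k\,\frac Nm\log\frac na\right)^{1/(k-1)}\right\rceil$.
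\end{enumerate}
\end{theorem}

These are the first moment bounds for an unconstrained random $k$-graph with $m$ edges, including the leading constants.

\section{Proof of Theorem \ref{thm:main}}

For $F=T_k$ the bound on the independence number in Theorem \ref{thm:main} is proved in \cite{Boh,BMP}. For every other $F$ it follows from Theorem \ref{thm:sharp}(a), because later edges cannot increase the independence number. Solving for $n$ gives the bound on $R(F,t)$. So we fix an admissible $F\neq T_k$ and prove Theorem \ref{thm:sharp}.

We follow the plan of Bal and Bennett \cite{BalB}, which in turn draws on \cite{BK}. The trajectory of the process is imported from \cite{BB}. We then track the open $k$-sets inside every candidate independent set. Small one-step losses are handled by a martingale inequality, and large ones are collected in an error term. That error term is bounded using only a crude estimate for the probability that given edges are present.

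In \cite{BalB} the large steps are described explicitly, in terms of vertices with many neighbours in the candidate set. The new ingredient here is a way to bound their total effect for any $F$ without describing them. Section \ref{sec:box} records what we need from \cite{BB}, Section \ref{sec:crude} proves the crude estimates, and Section \ref{sec:ind} contains the main argument.

\subsection{The black box}\label{sec:box}

Let $D=\Theta(n^{v-k})$ be the number of copies of $F$ in the complete $k$-graph that contain a given $k$-set. Put
\[
\tau_i=\frac{D^{1/(r-1)}}{N}\,i,\qquad q_i=\exp\left(-\tau_i^{r-1}\right).
\]
Let $Q(i)$ be the number of open $k$-sets at step $i$. For an open $k$-set $f$, let $d_i(f)$ be the number of open $k$-sets $e\neq f$ such that $G_i+e+f$ contains $F$.

\begin{theorem}[Bennett and Bohman \cite{BB}]\label{thm:BB}
For every admissible $F$ there are constants $\gamma,\zeta_0>0$ such that with high probability, for all $i\le\zeta_0\,pN(\log n)^{1/(r-1)}$,
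\begin{align}
|Q(i)-Nq_i|&\le Nn^{-\gamma},\label{eq:Q}\\
d_i(f)&\le D^{\frac1{r-1}}\left((r-1)\tau_i^{r-2}q_i+n^{-\gamma}\right)\quad\text{for all open }f.\label{eq:d}
\end{align}
\end{theorem}

These are the estimates for $|V(i)|$ and $d_2$ established in the proof of \cite[Theorem 1.1]{BB}, with the error terms replaced by a power of $n$. The hypotheses of that theorem are checked for admissible $F$ in \cite[Section 3]{BB}. We may assume that $\gamma<(v-k)/(r-1)$. Let $\cE_i$ be the event that \eqref{eq:Q} and \eqref{eq:d} hold at all steps up to $i$. We write $\cE=\cE_m$ and $G=G_m$, with the convention that $G_i$ is constant once the process has stopped.

For a subgraph $K$ of $F$, which may have isolated vertices, define
\[
\omega(K)=n^{v(K)-k}p^{e(K)-1}.
\]
Then $\omega(K)=1$ if $K$ is a single edge or $K=F$. Since all degrees are at least two, $kr\ge2v$, and so $0<(v-k)/(r-1)<k/2\le k-1$. Together with strict balance, this gives a constant $\sigma>0$ such that
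\begin{equation}\label{eq:sigma}
n^\sigma\le a\le n^{1-\sigma},\qquad\text{and}\qquad
\omega(K)\ge n^\sigma\ \text{ if }K\ne F\text{ and }v(K)>k.
\end{equation}
In particular, $\omega(K)\ge1$ whenever $K$ has an edge. We will often use the identity $a^k=a/p$.

We choose $\delta>0$ small in terms of $F$, then $\eps>0$ small in terms of $\delta$ and $\gamma$, and finally $\zeta\le\zeta_0$ so small that
\begin{equation}\label{eq:qmin}
q_m\ge n^{-\eps/2}.
\end{equation}
This is possible because $\tau_m^{r-1}=O(\zeta^{r-1}\log n)$. Throughout, $n$ is sufficiently large.

\subsection{Extensions and dense subgraphs}\label{sec:crude}

Put $\rho=pn^\eps$. The first lemma says that, for first moment arguments, $G$ may be treated as a binomial random $k$-graph of density $\rho$. It and Lemma \ref{lem:dense} are versions of Lemmas 2.2 and 2.4 of \cite{BalB}.

\begin{lemma}\label{lem:contain}
For every family $S$ of $k$-sets, $\P[\cE\text{ and }S\subseteq E(G)]\le\rho^{|S|}$.
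\end{lemma}

\begin{proof}
There are at most $m^{|S|}$ ways to assign steps to the members of $S$. If $\cE_i$ holds, then a prescribed $k$-set is chosen next with conditional probability at most $2/(Nq_m)$. By \eqref{eq:qmin} we have $2m/(Nq_m)\le\rho$.
\end{proof}

Let $K$ be a subgraph of $F$, let $A\subseteq V(K)$, and let $\psi:A\to[n]$ be injective. An \emph{extension of $\psi$ to $K$} is an injection $V(K)\to[n]$ that agrees with $\psi$ on $A$ and maps every edge of $K$ not contained in $A$ to an edge of $G$.

\begin{lemma}\label{lem:ext}
With high probability, for all $K$, $A$ and $\psi$, the number of extensions of $\psi$ to $K$ is at most
\begin{equation}\label{eq:ext}
n^{(r+1)\eps}\max_{A\subseteq B\subseteq V(K)}\frac{\omega(K)}{\omega(K[B])}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the number of extensions and let $M$ be the maximum in \eqref{eq:ext}. We bound the moment of order $s=\lceil(v+1)/\eps\rceil$ by choosing $s$ extensions in turn.

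For each extension, let $B\supseteq A$ be the set of vertices that it maps into $\psi(A)$ or into the image of an earlier extension. Given $B$, there are at most $(sv)^vn^{v(K)-|B|}$ choices for the map. The $e(K)-e(K[B])$ edges not contained in $B$ are sent to distinct $k$-sets, each containing a vertex not used before. Lemma \ref{lem:contain} therefore gives
\[
\E[X^s\mathbf 1_{\cE}]\le\Big((sv)^v\sum_Bn^{v(K)-|B|}\rho^{e(K)-e(K[B])}\Big)^s=O\big((n^{r\eps}M)^s\big).
\]
By Markov's inequality, $\cE$ holds and $X$ exceeds \eqref{eq:ext} with probability $O(n^{-v-1})$. There are $O(n^v)$ choices of $K$, $A$ and $\psi$.
\end{proof}

\begin{lemma}\label{lem:dense}
With high probability, every $U\subseteq[n]$ satisfies
\begin{equation}\label{eq:dense}
e(G[U])\le n^{2\eps}\,|U|\max\left\{1,(|U|/a)^{k-1}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
For $u\ge1$ let $h=\lceil n^{2\eps}\max\{u,u^kp\}\rceil$. By Lemma \ref{lem:contain}, the probability that $\cE$ holds and some $u$ vertices span at least $h$ edges is at most
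\[
n^u\left(\frac{eu^k\rho}{h}\right)^h\le n^u\left(en^{-\eps}\right)^h\le n^{-u}.
\]
Now sum over $u$.
\end{proof}

\subsection{The independence number}\label{sec:ind}

Fix an integer $\alpha$ with $a\le\alpha\le a\log n$. Let $I_1,\dots,I_k$ be sets of $\alpha$ vertices that are either all equal or pairwise disjoint. Their \emph{target} $P$ is the family of all $k$-sets $\{x_1,\dots,x_k\}$ with $x_j\in I_j$ for each $j$. Thus $|P|$ is $\binom\alpha k$ or $\alpha^k$, and we must show that $G$ has an edge in every target.

Let $Q_P(i)$ be the number of members of $P$ that are open at step $i$, and let $Y_i=Q_P(i)-Q_P(i+1)$. Set
\[
b=p^{-1}n^{-3\delta}+1,\qquad y=a^kn^{-\delta},\qquad A_P=\sum_{i<m}Y_i\,\mathbf 1_{Y_i>b}.
\]
So $A_P$ is the total loss caused by large steps. We first show that $A_P=O(y)$, and then control the remaining losses.

\subsubsection{Bounding $A_P$}

Let $f$ be an edge of $F$ and let $J$ be a nonempty subset of $E(F)\setminus\{f\}$. Let $K_{f,J}$ be the subgraph with edge set $J\cup\{f\}$ and no isolated vertices. For a set $I$ of vertices and a family $L$ of $k$-sets, let $Z(f,J,I,L)$ be the number of injections $V(K_{f,J})\to[n]$ that map $f$ into $I$ and map every edge of $J$ to a member of $L$.

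When $|I|$ is about $a$ and $L=E(G)$, the natural size of this count is about $a^k\omega(K_{f,J})$. The next lemma says that we save a power of $n$ when $L$ is also of size about $a$. This is the only place where we use that $F\ne T_k$.

\begin{lemma}\label{lem:root}
Suppose that the conclusions of Lemmas \ref{lem:ext} and \ref{lem:dense} hold. If $I\subseteq[n]$ and $L\subseteq E(G)$ both have size at most $an^{3r\delta}$, then for all $f$ and $J$,
\begin{equation}\label{eq:root}
Z(f,J,I,L)\le n^{-\sigma/2}\,a^k\,\omega(K_{f,J}).
\end{equation}
\end{lemma}

\begin{proof}
Write $X\lesssim X'$ if $X\le n^{C\delta}X'$ for a constant $C$ depending only on $F$. Put $K=K_{f,J}$ and $Z=Z(f,J,I,L)$. As $\delta$ is small, it suffices to prove that $Z\lesssim n^{-\sigma}a^k\omega(K)$. There are $\lesssim a$ ways to place a vertex in $I$, and $\lesssim a$ ways to place an edge on a member of $L$.

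\medskip\noindent
\emph{Case 1: some vertex of $f$ lies in no edge of $J$.}
Let $\ell\ge1$ be the number of such vertices. Let $K'$ be the subgraph with edge set $J$ and no isolated vertices, so that $\omega(K)=n^\ell p\,\omega(K')$. Place one edge of $J$ in $L$. By \eqref{eq:ext} it has $\lesssim\omega(K')$ extensions to $K'$. Then place the $\ell$ remaining vertices in $I$. This gives
\[
Z\lesssim a^{1+\ell}\omega(K')=(a/n)^\ell a^k\omega(K)\le n^{-\sigma}a^k\omega(K).
\]

\noindent
\emph{Case 2: $J$ covers $f$, and $K\neq F$.}
Take $g\in J$ meeting $f$. Place $g$ in $L$ and the at most $k-1$ vertices of $f\setminus g$ in $I$, in $\lesssim a^k$ ways. For every $B\supseteq f\cup g$, the subgraph $K[B]$ is not $F$ and has more than $k$ vertices. By \eqref{eq:sigma} and \eqref{eq:ext}, there are $\lesssim n^{-\sigma}\omega(K)$ extensions to $K$.

\medskip
In the remaining cases $K=F$, so $J=E(F)\setminus\{f\}$ and $\omega(K)=1$.

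\medskip\noindent
\emph{Case 3: some $g\in J$ has $|g\cap f|\ge2$.}
There are $\lesssim a^{k-1}$ ways to place $f\cup g$, and each has $\lesssim1$ extensions to $F$. Hence $Z\lesssim a^{k-1}\le n^{-\sigma}a^k$.

\medskip\noindent
\emph{Case 4: there is $g\in J$ all of whose vertices lie in other edges of $J$.}
The members of $L$ cover $\lesssim a$ vertices. By \eqref{eq:dense}, every subset $U$ of these vertices spans $\lesssim|U|$ members of $L$. Repeatedly delete a vertex of minimum degree in what remains of $L$, and say that it \emph{owns} the members of $L$ deleted with it. Then each member of $L$ is owned by one of its vertices, and each vertex owns $\lesssim1$ members.

Given a map counted by $Z$, let $x\in g$ be the vertex sent to the owner of the image of $g$. Take $g'\in J\setminus\{g\}$ containing $x$. There are $O(1)$ choices of $x$ and $g'$, then $\lesssim a$ ways to place $g'$, and then $\lesssim1$ ways to place $g$.

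It remains to extend from $g\cup g'$ to the spanning subgraph $F-f$, which has $\omega(F-f)=p^{-1}$. For every $B\supseteq g\cup g'$ we have $\omega((F-f)[B])\ge n^\sigma$, so there are $\lesssim p^{-1}n^{-\sigma}$ extensions. Hence $Z\lesssim ap^{-1}n^{-\sigma}=n^{-\sigma}a^k$.

\medskip\noindent
\emph{Case 5: neither Case 3 nor Case 4 applies.}
Every $g\in J$ has a vertex in no other edge of $J$. Since all degrees in $F$ are at least two, that vertex lies in $f$, and it is the only vertex of $g\cap f$. Every vertex of $f$ lies in some edge of $J$. It follows that $J=\{g_1,\dots,g_k\}$, where the $g_j$ meet $f$ in its $k$ different vertices. Each of the $v-k$ vertices outside $f$ lies in at least two of the $g_j$.

Clearly $v-k\ge k-1$, and equality would mean that $F=T_k$. So $v-k\ge k=r-1$, that is, $np\le1$. Place $g_1,\dots,g_{k-1}$ in $L$. This fixes the images of all vertices except the one in $g_k\cap f$. By \eqref{eq:ext} applied to the single edge $g_k$, there are $\lesssim\max\{1,np\}=1$ choices for that vertex. Again $Z\lesssim a^{k-1}\le n^{-\sigma}a^k$.
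\end{proof}

For $I\subseteq[n]$, an \emph{$I$-threat} is a pair $(f,\varphi)$ with the following properties: $f\in E(F)$, the map $\varphi:V(F)\to[n]$ is injective, $\varphi(f)\subseteq I$, and $\varphi(g)\in E(G)$ for every edge $g\ne f$. The threat \emph{uses} these $r-1$ edges $\varphi(g)$. The \emph{load} of an edge of $G$ is the number of $I$-threats using it. An edge is \emph{heavy} if its load is at least $p^{-1}n^{-3\delta}$.

To count the threats that use a heavy edge, we find a gap among the loads of the edges of each threat. The edges above the gap come from a set small enough to be included in a union bound. The edges below it are shared by few threats, which allows a high moment estimate in the style of the deletion method \cite{JR}.

\begin{lemma}\label{lem:heavy}
With high probability, for every $I$ with $|I|\le an^\eps$, the number of $I$-threats that use a heavy edge is $O(y)$.
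\end{lemma}

\begin{proof}
We work on the event that $\cE$ and the conclusions of Lemmas \ref{lem:ext} and \ref{lem:dense} hold. By \eqref{eq:ext} there are at most $r|I|^kn^{(r+1)\eps}$ $I$-threats, so the sum of all loads is at most $a^kn^\delta$. For $1\le j\le r$, let $L_j$ be the set of edges of load at least $\theta_j=p^{-1}n^{-3j\delta}$. Then $L_1$ is the set of heavy edges, $L_1\subseteq\dots\subseteq L_r$, and
\begin{equation}\label{eq:Lj}
|L_j|\le an^{(3j+1)\delta}.
\end{equation}

Let $(f,\varphi)$ be a threat that uses a heavy edge, and put $J_j=\{g\ne f:\varphi(g)\in L_j\}$. The $r$ sets $J_1\subseteq\dots\subseteq J_r$ are nonempty and have at most $r-1$ elements. Hence $J_j=J_{j+1}$ for some $j\le r-1$. For the least such $j$, we say that the threat has \emph{type} $(f,J_j,j)$. There are $O(1)$ types. So it suffices to fix a type $(f,J,j)$ and show that, with high probability, no $I$ has $y$ or more threats of this type.

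By \eqref{eq:Lj} and Lemma \ref{lem:root}, the pair $(I,L_j)$ satisfies \eqref{eq:root}. Let $R=E(F)\setminus(J\cup\{f\})$. If $R$ is empty, then \eqref{eq:root} bounds the number of threats of this type by $n^{-\sigma/2}a^k<y$. So assume that $R$ is nonempty.

Suppose that some $I$ has at least $y$ threats of this type. In each of them, all members of $\varphi(R)$ have load less than $\theta_{j+1}$. Put
\[
s=\left\lfloor\frac{y}{2r\theta_{j+1}}\right\rfloor=\left\lfloor\frac{an^{(3j+2)\delta}}{2r}\right\rfloor .
\]
We choose threats $\varphi_1,\dots,\varphi_s$ of this type one at a time, so that the families $\varphi_1(R),\dots,\varphi_s(R)$ are pairwise disjoint. At each stage the earlier choices exclude at most $sr\theta_{j+1}\le y/2$ threats. Thus there are at least $(y/2)^s$ such sequences.

We now show that this is unlikely. Fix any set $I$ with $|I|\le an^\eps$ and any family $L$ of at most $an^{(3j+1)\delta}$ $k$-sets such that \eqref{eq:root} holds. These conditions make no reference to $G$. Let $X_{I,L}$ count the sequences of injections $\varphi_1,\dots,\varphi_s:V(F)\to[n]$ such that
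\begin{itemize}
\item each $\varphi_\ell$ maps $f$ into $I$ and maps the edges of $J$ to members of $L$, and
\item the families $\varphi_\ell(R)$ are pairwise disjoint subsets of $E(G)$.
\end{itemize}
Write $K=K_{f,J}$, and note that $\omega(K)\,n^{v-v(K)}p^{|R|}=\omega(F)=1$. Lemma \ref{lem:contain} and \eqref{eq:root} give
\[
\E[X_{I,L}\mathbf 1_\cE]\le\left(Z(f,J,I,L)\,n^{v-v(K)}\rho^{|R|}\right)^s\le\left(a^kn^{r\eps-\sigma/2}\right)^s.
\]
By Markov's inequality,
\[
\P\left[\cE\text{ and }X_{I,L}\ge(y/2)^s\right]\le\left(2n^{\delta+r\eps-\sigma/2}\right)^s\le e^{-s}.
\]
The number of pairs $(I,L)$ is $\exp\big(O(an^{(3j+1)\delta}\log n)\big)=e^{o(s)}$. So with high probability $X_{I,L}<(y/2)^s$ for all of them, and in particular for $L=L_j$. This rules out the supposition of the previous paragraph.
\end{proof}

\begin{lemma}\label{lem:A}
With high probability, $A_P=O(y)$ uniformly over all targets $P$.
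\end{lemma}

\begin{proof}
Let $I=I_1\cup\dots\cup I_k$, so that $|I|\le an^\eps$. Suppose that $Y_i>b$, and let $e$ be the edge added to $G_i$. At least $Y_i-1$ members of $P$ other than $e$ cease to be open at this step. Each of them completes a copy of $F$ in $G_{i+1}$ that contains $e$, and so is the image $\varphi(f)$ of an $I$-threat $(f,\varphi)$ using $e$. Since $Y_i-1>p^{-1}n^{-3\delta}$, the edge $e$ is heavy.

A $k$-set ceases to be open only once, so the threats obtained from all such steps are distinct. As $Y_i\le2(Y_i-1)$, it follows that $A_P$ is at most twice the number of $I$-threats that use a heavy edge. Now apply Lemma \ref{lem:heavy}.
\end{proof}

\subsubsection{Dynamic concentration of $Q_P$}

We use Freedman's inequality \cite{Fre} in the following form.

\begin{lemma}[Freedman]\label{lem:freedman}
Let $M_0=0,M_1,\dots,M_m$ be a martingale whose increments are at most $b$ in absolute value. Suppose that the sum of the conditional variances of the increments is always at most $V$. Then for every $\lambda>0$,
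\[
\P\Big[\max_i|M_i|\ge\lambda\Big]\le2\exp\left(-\frac{\lambda^2}{2(V+b\lambda)}\right).
\]
\end{lemma}

Only a lower bound on $Q_P$ is needed.

\begin{lemma}\label{lem:open}
With high probability, $Q_P(i)\ge(1-o(1))|P|q_i$ uniformly over all targets $P$ and all $i\le m$.
\end{lemma}

\begin{proof}
Let $\cF_i$ be the history of the first $i$ steps, and put
\[
h_i=\tau_1\left((r-1)\tau_i^{r-2}+n^{-\gamma/2}\right).
\]
Suppose that $\cE_i$ holds. By \eqref{eq:Q}, \eqref{eq:d} and \eqref{eq:qmin}, a given open $k$-set $f$ ceases to be open in the next step with probability $(1+d_i(f))/Q(i)\le h_i$. Therefore
\begin{equation}\label{eq:drift}
\E[Y_i\mid\cF_i]\le h_iQ_P(i).
\end{equation}
Comparison with an integral shows that $\sum_{j<i}h_j\le\tau_i^{r-1}+o(1)\le\log n$ for $i\le m$. Also $\max_{j\le m}h_j=o(1/\log n)$. Hence the sequence
\[
x_i=|P|\prod_{j<i}(1-h_j)\qquad\text{satisfies}\qquad x_i\ge(1-o(1))|P|q_i .
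\]

Let $S_i=Y_i\mathbf 1_{Y_i\le b}$ if $\cE_i$ holds, and let $S_i=0$ otherwise. The martingale
\[
M_i=\sum_{j<i}\big(S_j-\E[S_j\mid\cF_j]\big)
\]
has increments at most $b$ in absolute value. By \eqref{eq:drift}, its conditional variances sum to at most $b\sum_{j<m}h_j|P|\le b|P|\log n$. We have $b\le2p^{-1}n^{-3\delta}$ and $y\le|P|\le(a\log n)^k$. So Lemma \ref{lem:freedman} gives
\[
\P\Big[\max_i|M_i|\ge y\Big]\le2\exp\left(-\frac{y^2}{4b|P|\log n}\right)\le2\exp\left(-an^{\delta/2}\right).
\]
There are at most $n^{k\alpha}\le\exp(ka\log^2n)$ targets. Thus with high probability $\max_i|M_i|<y$ for every target.

Assume this, together with $\cE$ and the conclusion of Lemma \ref{lem:A}. Then for all $i_0\le i\le m$,
\begin{equation}\label{eq:interval}
Q_P(i)\ge Q_P(i_0)-\sum_{i_0\le j<i}h_jQ_P(j)-2y-A_P .
\end{equation}
Given $i$, let $i_0\le i$ be the last index with $Q_P(i_0)\ge x_{i_0}$. It exists because $Q_P(0)=x_0$. If $i_0<i$, then $(1-h_{i_0})Q_P(i_0)\ge x_{i_0+1}$, and $Q_P(j)<x_j$ for $i_0<j<i$. So \eqref{eq:interval} yields
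\[
Q_P(i)\ge x_{i_0+1}-\sum_{i_0<j<i}h_jx_j-O(y)=x_i-O(y).
\]
The same bound is trivial if $i_0=i$. Finally, $y=o(|P|q_i)$, since $|P|=\Omega(a^k)$, $q_i\ge n^{-\eps/2}$ and $\eps<\delta$.
\end{proof}

\subsubsection{The final bounds}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
On the event $\cE$ the process lasts at least $m$ steps. Let $\alpha$ be the size in (a) or (b). It has order $a(\log n)^c$ with $c=\frac{r-2}{(r-1)(k-1)}\in(0,1)$, so $a\le\alpha\le a\log n$.

In case (a) let $\ell=1$, and consider the targets with $I_1=\dots=I_k$. In case (b) let $\ell=k$, and consider the targets with $I_1,\dots,I_k$ disjoint. In both cases the choice of $\alpha$ gives
\[
|P|\,\frac mN\ge(1+\eta-o(1))\,\ell\alpha\log\frac na,
\]
while the number of targets is at most
\[
\binom n\alpha^{\ell}\le\exp\left((1+o(1))\,\ell\alpha\log\frac na\right).
\]

Fix a target $P$. As long as $\cE_i$ and the bound of Lemma \ref{lem:open} for $Q_P(i)$ hold, the next edge lies in $P$ with conditional probability $Q_P(i)/Q(i)\ge(1-o(1))|P|/N$. So the probability that both hold for all $i\le m$, and yet $G$ has no edge in $P$, is at most $\exp(-(1-o(1))|P|m/N)$. A union bound over the targets completes the proof.
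\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
We use two known results.
\begin{itemize}
\item For strictly $2$-balanced $F$, with high probability the final graph of the $F$-free process has maximum degree $O(np(\log n)^{1/(r-1)})$ \cite[Theorem 1.1]{Deg}.
\item For every fixed graph $F$, an $F$-free graph of sufficiently large maximum degree $\Delta$ has chromatic number $O_F(\Delta/\log\Delta)$ \cite{OAI}.
\end{itemize}
Since $np$ is a positive power of $n$, together they show that the final graph has chromatic number $O(np(\log n)^{1/(r-1)-1})$. By Theorem \ref{thm:main}, its independence number is $O(p^{-1}(\log n)^{1-1/(r-1)})$. The product of these two parameters is at least $n$, so both bounds are of the correct order.
\end{proof}

\section{Conclusion}

The triangles really are exceptional for Lemma \ref{lem:heavy}. If $F=T_k$, then $np=a$, so some $(k-1)$-set lies in more than $a$ edges of $G$. Let $I$ consist of $\lceil a\rceil$ of its neighbours. Then the corresponding edges are all heavy, and they are used by $\Omega(a^k)$ threats. Thus the earlier analyses of $T_k$ in \cite{Boh,BMP} cover precisely the cases in which large steps can matter.

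Theorem \ref{thm:sharp}(b) also has a consequence for bipartite Ramsey numbers, in a direction suggested in \cite{BalB}. Run the $K_{s,s}$-free process on $2n$ vertices and keep only the edges between two halves. For every fixed $s\ge2$ this gives
\[
b(s,t)=\Omega\left((t/\log t)^{\frac{s+1}2}(\log t)^{\frac1{2s-2}}\right),
\]
where $b(s,t)$ is the least $n$ such that every two-colouring of $K_{n,n}$ has a $K_{s,s}$ in the first colour or a $K_{t,t}$ in the second. The case $s=2$ is the bound of \cite{BalB}.

For $k\ge3$ we have proved only an upper bound on the independence number, and we expect it to be of the right order. Even for graphs we have not determined the leading constant at the end of the process. It is natural to ask whether the bounds of Theorem \ref{thm:sharp} remain valid, and are attained, all the way to termination. Finally, hypergraphs with vertices of degree one are not covered by Theorem \ref{thm:BB}, and it would be interesting to know which of them satisfy Theorem \ref{thm:main}.

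\end{document}
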